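\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Orth}{O}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
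\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Galois theory for multi-loop Feynman integrals in momentum space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Galois groups of Feynman integrals at all loop orders, in a fixed even dimension and for fixed non-zero masses, which may all be equal. To a graph with a leg at each vertex we attach an irreducible piece of its maximal cut, the pure cut, which occurs among the Galois conjugates of the integral. For parallel rigid graphs we prove that the pure cut is motivic, and that its Galois group is finite or has identity component a power of $\Sp_r$ or $\SO_r$. An induction on thresholds bounds $r$ from below: $r\geq 2^{L-1}$ for the massive $L$-loop ladder in dimension four. We prove that the convergent equal-mass integrals of rigid graphs with non-empty maximal cut are algebraically independent. Finally, these Galois groups survive the sum over graphs. For $L\geq6$, the renormalised $L$-loop $(2L-2)$-point function of massive $\phi^4$ theory cannot be built from iterated integrals and linear differential equations of order less than $2^{L-3}$.
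\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Feynman integrals are multivalued functions of the external momenta. One would like to know which special functions are needed to express them, and which relations hold between the integrals of different graphs. Both questions are about a Galois group. For one-loop graphs, Mounoud \cite{Mou} constructed the underlying motivic local systems in momentum space. He showed that their weight-graded pieces come from maximal cuts of quotient graphs, and are Tate twists of quadratic characters. The semisimple part of the monodromy is therefore finite at one loop.

This fails at two loops, where the four-dimensional double box gives an elliptic curve \cite{Blo,DHPV}. The double box is the second member of the family of \emph{ladders}, or traintracks, formed by $L$ squares in a row. In this paper we treat such families, and much more general graphs, at all loop orders.

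Let $\Gamma$ be a connected graph on the vertices $1,\ldots,n$, with $E$ edges and $L=E-n+1$ loops. Multiple edges are allowed, but self-loops are not. As for the $n$-gons of \cite{Mou}, each vertex $v$ receives a momentum $p_v\in\R^d$, and $d\geq2$ is even. Each edge has a mass $m_e>0$ and an integer exponent $\nu_e\geq1$. We are interested in the integrals
\begin{equation}\label{eq:I}
I(\Gamma,\underline\nu)=\int_{\partial q=p}\ \prod_e\frac{1}{(q_e^2+m_e^2)^{\nu_e}},
\end{equation}
taken over the real edge momenta $q=(q_e)$ that satisfy momentum conservation, with respect to Lebesgue measure. The dimension and the masses are \emph{fixed}, as they are in a given field theory. Only the momenta vary. The main case to keep in mind is $d=4$ with all masses equal.

\subsection{Framework}
\subsubsection{Galois groups}
We use the variable $k=-ip$, which ranges over a complex vector space $P$. The branches of a convergent integral $I$ span a local system $V(I)$ on a Zariski open subset of $P$. The \emph{Galois group} of a local system is the Zariski closure of its monodromy group. Since all our connections have regular singularities, it is also the differential Galois group. It is a subgroup of the motivic Galois group of any motivic local system with this Betti realisation. A \emph{constituent} is a composition factor, and $G^\circ$ is the identity component of $G$.

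\subsubsection{Maximal cuts and rigid graphs}
The \emph{maximal cut} of $\Gamma$ is the family of affine varieties
\[C_\Gamma(k)=\{q\in(\C^d)^E:\ \partial q=k,\ q_e^2=m_e^2\text{ for all }e\}.\]
For general $k$ it is empty or smooth of dimension $N=dL-E$. Its cohomology $H^N(C_\Gamma)$ is a motivic local system, in the sense of \cite{IM,Ter}, on a dense open subset of $P$ over the field $\Q(m_e)_e$.

We call $\Gamma$ \emph{rigid} if a general drawing of $\Gamma$ in $\R^d$ is determined by the directions of its edges, up to translation and scaling. This is parallel rigidity, which Whiteley characterised by an edge count \cite{Whi}. We will see that it holds exactly when the leading Landau variety $\Lambda_\Gamma\subset P$ is a hypersurface. Every $2$-connected graph is rigid if $d\geq n-1$. In dimension four, so is every graph obtained from an edge by attaching paths of length at most four between distinct vertices.

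\subsection{Results}
We attach to every graph a self-dual local system $V_\Gamma$, which is irreducible or zero. We call it the \emph{pure cut}, and write $G_\Gamma$ for its Galois group.

\begin{theorem}\label{thm:A}
Let $\Gamma$ be rigid.
\begin{enumerate}
\item If $V_\Gamma\neq0$, it is the only constituent of $H^N(C_\Gamma)$ ramified along $\Lambda_\Gamma$, it has multiplicity one, and it is the complexified Betti realisation of a simple motivic local system $\cut(\Gamma)$.
\item The pure cut $V_\Gamma$ occurs in $V(I)$ for every convergent $I=I(\Gamma,\underline\nu)$. So does $V_{\Gamma/F}$, for every forest $F$ whose contraction creates no self-loop.
\item If $E$ is odd and $V_\Gamma\neq0$, then $G_\Gamma^\circ=(\Sp_r)^b$ for some $r\geq2$ and $b\geq1$.
\item If $E$ is even, then $V_\Gamma\neq0$. Either $G_\Gamma$ is finite, or $G_\Gamma^\circ=(\SO_r)^b$ for some $r\geq3$ and $b\geq1$.
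\end{enumerate}
When $G_\Gamma$ is infinite, $V_\Gamma$ is the direct sum of the $b$ standard representations.
\end{theorem}

For the $n$-gon with $n\leq d$, the maximal cut is an affine quadric. The pure cut is then the quadratic character of \cite{Mou} if $n$ is even, and it is zero if $n$ is odd. Thus the one-loop groups $\{\pm1\}=\Orth_1$ are the first members of a family of classical groups.

For any graph, let $r(\Gamma)$ be the common dimension of the irreducible $G_\Gamma^\circ$-constituents of $V_\Gamma$, with $r(\Gamma)=0$ if $V_\Gamma=0$. For a rigid graph with $V_\Gamma\ne0$, it is $1$ in the finite case and $r$ otherwise. The next theorem shows that these groups are large.

\begin{theorem}\label{thm:B}
Let $F$ be a connected induced proper subgraph of $\Gamma$ with at least two vertices. Assume that $\Gamma$ and $\Gamma/F$ are rigid. Then $r(\Gamma)\geq r(F)$. If $\Gamma/F$ has an odd number of edges, then $r(\Gamma)\geq2r(F)$.
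\end{theorem}

A \emph{prism} consists of two cycles of equal length with corresponding vertices joined. In dimension four, ladders and prisms give convergent integrals with all $\nu_e=1$.

\begin{corollary}\label{cor:examples}
Let $d\geq4$. The following graphs are rigid, and for all masses they satisfy:
\begin{enumerate}
\item $r\geq2^{L-1}$ for the ladder with $L\geq1$ loops;
\item $r\geq2^{L-3}$ for the prism with $L\geq4$ loops;
\item $r\geq2$ for a simple trivalent graph in which the deletion of two non-adjacent vertices leaves a rigid graph;
\item $r\geq2$ for a proportion tending to $1$ of all simple graphs on $n$ vertices.
\end{enumerate}
\end{corollary}

We now turn to relations between graphs. Let $\mu^\Gamma_{uv}$ be the sum of the masses of the edges joining $u$ and $v$. Consider all convergent Feynman integrals, with arbitrary positive masses and polynomial numerators, of graphs with at most $n$ vertices to which the $n$ legs are attached in any way. Discard those graphs $\Gamma'$ that have one leg at each vertex and satisfy $\mu^{\Gamma'}\geq\mu^\Gamma$. Let $K_\Gamma$ be the differential field generated over $\C(P)$ by all branches of the remaining integrals. For equal masses, we have only discarded the graphs that contain $\Gamma$.

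\begin{theorem}\label{thm:C}
Let $\Gamma$ be rigid and let $I(\Gamma,\underline\nu)$ be convergent. Assume that $V_\Gamma\neq0$, or that $E\leq dL$ and all $\nu_e=1$. Then $I(\Gamma,\underline\nu)$ is transcendental over $K_\Gamma$.

In particular, for equal masses, the convergent integrals $I(\Gamma,\underline1)$ of the rigid graphs on $\{1,\ldots,n\}$ with $E\leq dL$ are algebraically independent over the field generated by $\C(P)$ and the integrals with fewer vertices.
\end{theorem}

The inequality $E\leq dL$ cannot be omitted: the four-dimensional pentagon is rigid and reduces to boxes.

Say that a function \emph{has order less than $s$} over a differential field if it lies in a tower of Picard--Vessiot extensions, each of which has a virtually solvable Galois group or comes from a linear system of rank less than $s$. Order less than $2$ includes all multiple polylogarithms with algebraic arguments. Order less than $3$ includes iterated integrals of elliptic periods.

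\begin{corollary}\label{cor:order}
Let $\Gamma$ be rigid and let $I=I(\Gamma,\underline\nu)$ be convergent. If $r(\Gamma)\geq2$, then $I$ does not have order less than $2$ over $K_\Gamma$. If $r(\Gamma)\geq7$, it does not have order less than $r(\Gamma)$ over $K_\Gamma$.
\end{corollary}

One could still hope that these functions cancel when graphs are summed. They do not.

\begin{theorem}\label{thm:D}
Let $d=4$, $L\geq6$ and $n=2L-2$. Let $\mathcal A_L$ be the renormalised Euclidean one-particle irreducible $n$-point function of massive $\phi^4$ theory at $L$ loops. There is a differential operator $Q$ with constant coefficients such that $Q\mathcal A_L$ is independent of the renormalisation scheme, and the identity component of its Galois group surjects onto
\[\prod_\Gamma G_\Gamma^\circ,\]
where $\Gamma$ runs over the rigid trivalent graphs on $\{1,\ldots,n\}$. This product has at least $(n-1)!/2$ factors $\Sp_r$ or $\SO_r$ with $r\geq2^{L-3}$. The function $\mathcal A_L$ does not have order less than $2^{L-3}$ over $\C(P)$.
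\end{theorem}

\begin{remark}
We do not compute $r$ and $b$ exactly, nor do we decide for every graph whether $G_\Gamma$ is finite. The pure cuts do not exhaust the constituents of $V(I)$, as the full one-loop motive of \cite{Mou} already shows. Graphs with legless vertices are specialisations of ours, and our lower bounds do not apply to them. All transcendence statements concern functions, not their values.
\end{remark}

\subsection{Relation to other work}
\subsubsection{Monodromy of Feynman integrals}
The subject goes back to Ponzano, Regge, Speer and Westwater \cite{PRSW}. Brown \cite{Bro} defined motivic Galois groups at all loop orders in the parametric representation. For banana graphs with variable masses, Brunello, Flieger, Goto, Matsubara-Heo and Takayama \cite{BFGMT} prove that the monodromy is irreducible under a non-resonance condition, which excludes even dimensions. I know of no earlier description of the Galois groups, and no earlier algebraic independence theorem, for a general class of multi-loop graphs with fixed masses and dimension.

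\subsubsection{Geometry of maximal cuts}
Two-loop motives are studied in \cite{Blo,DHPV}. The Calabi--Yau varieties of traintracks with massless propagators are studied in \cite{BHMHW,CHT}. Corollaries~\ref{cor:examples} and~\ref{cor:order} prove, for massive propagators, that no simpler equations can replace those of the maximal cut. The splitting of the ice cone cut in \cite{DKNT} suggests that $b>1$ does occur.

\subsubsection{Methods}
Mishnyakov, Morozov and Reva \cite{MMR} write differential equations for products of propagators in position space, and propose to Fourier transform them. We apply this transform to modules rather than to equations. Its use to prove irreducibility is standard \cite{Kat}. The local expansions at thresholds are of the type found by Landau \cite{Lan} and developed by Pham \cite{Pha}; see \cite{Kap} for a recent account of the Landau equations. The passage from reflections to classical groups is Deligne's \cite{Del80}, and the deduction of Corollary~\ref{cor:order} follows Singer \cite{Sin}.

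\subsection{Organisation of the paper}
Section~\ref{sec:setup} fixes notation and describes the leading Landau variety. In section~\ref{sec:cut} we define the pure cut as the Fourier transform of a product of Bessel connections, and prove the first two parts of Theorem~\ref{thm:A}. In section~\ref{sec:thresholds} we find the pure cut of a subgraph in the local monodromy at a threshold. Section~\ref{sec:groups} completes the proof of Theorem~\ref{thm:A} and proves Theorem~\ref{thm:B}. Section~\ref{sec:integrals} contains the applications to Feynman integrals and to their sum.

\section{Feynman integrals in momentum and position space}\label{sec:setup}
\subsection{Notations}
Momentum space and position space are the dual vector spaces
\[P=\Big\{k\in(\C^d)^n:\sum_v k_v=0\Big\},\qquad X=(\C^d)^n/\C^d.\]
We orient the edges, and set $x_e=x_u-x_v$ if $e$ goes from $v$ to $u$. The map $\partial:(\C^d)^E\to P$ is given by $\partial q\cdot x=\sum_e q_e\cdot x_e$. We set
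\[t_{uv}=(x_u-x_v)^2,\qquad t_e=x_e^2,\qquad f_\Gamma=\prod_e t_e,\qquad f=\prod_{u<v}t_{uv},\]
and $X^\circ=\{f\neq0\}$. The set $X^\circ(\R)$ is connected. For a subgraph or a quotient graph $F$, we write $P_F$ for its momentum space.

\subsection{The Weyl algebra}
Let $W$ be the Weyl algebra generated by the coordinates $k$ and $x$. It acts on functions on $P$ by $x=\partial_k$, and on functions on $X$ by $k=-\partial_x$. The transforms
\[u\mapsto\int_{X(\R)}e^{k\cdot x}u(x)\,dx,\qquad \rho\mapsto\int_{P(\R)}e^{-k\cdot x}\rho(k)\,dk\]
are $W$-linear. A holonomic $W$-module $M$ is thus a holonomic $\mathcal D$-module on both $P$ and $X$.

Regularity, supports and the characteristic cycle $\CC(M)\subset T^*P=P\times X$ always refer to $P$. Localisations such as $M[1/f]$ always refer to $X$. For $M$ regular, let $V(M)$ be its local system of holomorphic solutions on a Zariski open subset of $P$. We use the following standard facts \cite{HTT}.
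\begin{enumerate}
\item[(D1)] The functor $V$ is exact and contravariant. If the conormal variety of an irreducible hypersurface $\Lambda$ does not occur in $\CC(M)$, then $V(M)$ is unramified along $\Lambda$.
\item[(D2)] Let $M$ be simple and regular, with $V(M)\neq0$. Then $V(M)$ is irreducible. If $T$ is its monodromy around $\Lambda$, the conormal variety of $\Lambda$ has multiplicity $\operatorname{rank}(T-1)$ in $\CC(M)$. At a smooth point of $\Lambda$ lying on no other component of the singular locus, every $T$-invariant solution is holomorphic, and the stalk of $\mathcal{E}xt^1(M,\cO^{\mathrm{an}})$ vanishes. Indeed, the solution complex is there the underived direct image of $V(M)$.
\item[(D3)] An irreducible connection $\cB$ on an open set $\{g\neq0\}\subset X$ has a unique simple $W$-submodule $S$, its minimal extension. For $u\in\cB$ we have $g^ju\in S$ for large $j$. The multiplicity of $S$ in a holonomic module $M$ equals that of $\cB$ in $M[1/g]$.
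\end{enumerate}

\subsection{Feynman integrals}
The Fourier transform of $(q^2+m^2)^{-\nu}$ is, up to positive constants,
\begin{equation}\label{eq:g}
g(x)=\int_0^\infty\alpha^{\nu-1-d/2}e^{-\alpha m^2-x^2/4\alpha}\,d\alpha\ \propto\ t^{a/2}K_a(m\sqrt t),
\end{equation}
where $t=x^2$, $a=\nu-d/2$, and $K_a$ is the modified Bessel function. Set $\Phi_\Gamma=\prod_e g_e(x_e)$. The integral \eqref{eq:I} converges exactly when $\Phi_\Gamma$ is integrable, and then, up to a constant,
\begin{equation}\label{eq:laplace}
I(\Gamma,\underline\nu)=\int_{X(\R)}e^{k\cdot x}\Phi_\Gamma(x)\,dx.
\end{equation}
A numerator which is polynomial in the $q_e$ differentiates the factors $g_e$. It is classical that a convergent Feynman integral $I$ is a period of an algebraic family, and that $WI$ is regular holonomic \cite{Nil,KK,Del70}. The space $V(I)=V(WI)$ is spanned by the branches of $I$.

\subsection{The leading Landau variety}
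For a family $\mu=(\mu_{uv})_{u<v}$ of non-negative numbers, let $\cL_\mu\subset P\times X$ be the closure of the graph of the multivalued map
\[x\mapsto k=d\Big(\sum_{u<v}\mu_{uv}\sqrt{t_{uv}}\Big).\]
We write $\cL_\Gamma$ when $\mu=\mu^\Gamma$, and we let $\Lambda_\Gamma$ be its projection to $P$. On real points we use the branch $dh$, where $h(x)=\sum_e m_e|x_e|$.

In these terms, $\Gamma$ is rigid if, for general $x$, the only $y\in X$ with $y_e\in\C x_e$ for all $e$ are the multiples of $x$.

\begin{lemma}\label{lem:landau}
The variety $\cL_\mu$ is irreducible, determines $\mu$, and is the conormal variety of its projection to $P$. Moreover, $\Lambda_\Gamma$ is a hypersurface if and only if $\Gamma$ is rigid.
\end{lemma}
\begin{proof}
The $t_{uv}$ are multiplicatively independent modulo squares. Hence all sign choices are Galois conjugate, and the $\sqrt{t_{uv}}$ are linearly independent. By Euler's identity, $k\cdot x=\sum\mu_{uv}\sqrt{t_{uv}}$ on $\cL_\mu$, which recovers $\mu$. An irreducible Lagrangian which is conic in $x$ is a conormal variety. Finally, the Hessian of $h$ is $y\mapsto\sum_e m_e|y_e^\perp|^2/|x_e|$, where $y_e^\perp$ is the component of $y_e$ orthogonal to $x_e$. It has corank one exactly in the rigid case.
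\end{proof}

\begin{lemma}\label{lem:ears}
A single edge is rigid. Attaching a path of length at most $d$ between two distinct vertices of a rigid graph gives a rigid graph.
\end{lemma}
\begin{proof}
Subtracting a multiple of $x$, we may assume that $y$ is constant on the old vertices. Writing $y_e=\lambda_ex_e$ along the path, we get $\sum\pm\lambda_ex_e=0$. These at most $d$ general vectors $x_e$ are linearly independent.
\end{proof}
In particular, open ear decompositions show that $2$-connected graphs are rigid when $d\geq n-1$.

\section{The pure cut}\label{sec:cut}
\subsection{Bessel connections}
In this subsection, graphs need not be connected. Let $\cK_m$ be the connection on $\{t\neq0\}$ with basis $b_0=K_0(m\sqrt t)$ and $b_1=t\,db_0/dt$. Thus
\begin{equation}\label{eq:bessel}
db_0=b_1\,\frac{dt}{t},\qquad db_1=\frac{m^2}{4}\,b_0\,dt.
\end{equation}
It contains the functions \eqref{eq:g}, because $a$ is an integer. It is self-dual, it has a regular singularity with non-trivial unipotent monodromy at $t=0$, and its differential Galois group is $\SL_2$ \cite{Kol}.

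On $\{f_\Gamma\neq0\}\subset X$ we consider the connections
\[\cT_\Gamma=\bigotimes_e t_e^*\cK_{m_e},\qquad \cB_\Gamma=\bigotimes_{u<v}\ \bigotimes_m\Sym^{a(uv,m)}t_{uv}^*\cK_m,\]
where $a(uv,m)$ is the number of edges of mass $m$ joining $u$ and $v$. The second is a direct summand of the first.

\begin{lemma}\label{lem:cc}
For $M$ holonomic, the restriction of $\CC(M)$ to $P\times X^\circ$ depends only on $M[1/f]$. If $M[1/f]$ is $\cT_\Gamma$ or $\cB_\Gamma$, its components are of the form $\cL_\mu$ with $\mu\leq\mu^\Gamma$, and $\cL_\Gamma$ has multiplicity one.
\end{lemma}
\begin{proof}
The order filtration of $W$ on $P$ is the filtration by the degree in $x$. Since $f$ is homogeneous, it extends to $W[1/f]$, with Noetherian Rees ring and graded ring $\cO(P\times X^\circ)$. A good filtration on $M$ induces one on $M[1/f]$, with graded module $(\gr M)[1/f]$. The usual comparison of two good filtrations shows that the cycle of the graded module does not depend on the filtration. This proves the first claim.

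Give $b_0$ degree $0$ and $b_1$ degree $1$. By \eqref{eq:bessel}, the connection matrix of $t_e^*\cK_m$ is homogeneous of degree $0$ in $x$, and its eigenvalues are $\pm m\,d\sqrt{t_e}$. We obtain good filtrations on $\cT_\Gamma$ and $\cB_\Gamma$. The graded modules are free over $\cO(X^\circ)$, and $-k$ acts on them by the connection matrix, since differentiating a coefficient lowers its degree. The cycle is therefore the sum of the graphs of the eigenvalues. These are of the form $\sum_e\pm m_e\,d\sqrt{t_e}$, and the one with all signs positive occurs once.
\end{proof}

\begin{lemma}\label{lem:irreducible}
The connection $\cB_\Gamma$ is irreducible and self-dual.
\end{lemma}
\begin{proof}
Each $t_{uv}^*\cK_m$ has Galois group $\SL_2$, as one sees on a general line through the origin. Their symmetric squares are pairwise non-isomorphic by Lemmas~\ref{lem:landau} and~\ref{lem:cc}. By the Goursat--Kolchin--Ribet lemma \cite[\S1.8]{Kat}, their joint Galois group is the product of these groups $\SL_2$. The representation $\cB_\Gamma$ of this product is irreducible and self-dual.
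\end{proof}

Multiplying functions therefore identifies $\cB_\Gamma$ with a module of real analytic functions on $\{f_\Gamma\neq0\}$ which contains $\Phi_\Gamma$. Using the entire solution $I_0(m\sqrt t)$ instead of $K_0(m\sqrt t)$ gives a second such identification.

\begin{definition}
Let $S_\Gamma$ be the minimal extension of $\cB_\Gamma$. The \emph{pure cut} of $\Gamma$ is $V_\Gamma=V(S_\Gamma)$.
\end{definition}

We check below that $S_\Gamma$ is regular. It is self-dual on $X$ and invariant under $x\mapsto-x$. Duality on $P$ and duality on $X$ are both given by $\Ext_W^{\dim P}(-,W)$, and they differ by the automorphism $(k,x)\mapsto(-k,-x)$. Hence $S_\Gamma$ is self-dual on $P$, and so is $V_\Gamma$.

\subsection{Maximal cut motives}
Let $\sigma_m=\delta(q^2-m^2)$, a measure on $\R^d$. It generates the simple regular module $\mathcal M_m$ of delta functions along the quadric $q^2=m^2$. Its transform $\varphi_m(x)$ is a non-zero multiple of $(d/dt)^{d/2-1}I_0(m\sqrt t)$. Hence $\mathcal M_m[1/t]\simeq t^*\cK_m$.

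\begin{proposition}\label{prop:cut}
The module $S_\Gamma$ is regular. Part (1) of Theorem~\ref{thm:A} holds, and the monodromy $T$ of a non-zero $V_\Gamma$ around $\Lambda_\Gamma$ satisfies $\operatorname{rank}(T-1)=1$.
\end{proposition}
\begin{proof}
Let $M=H^0\partial_+(\boxtimes_e\mathcal M_{m_e})$. It is regular holonomic, and $V(M)$ is the dual of $H^N(C_\Gamma)$. It is obtained by taking coinvariants for the constant vector fields along $\Ker\partial$. In position space, these fields are the linear forms vanishing on $X\subset(\C^d)^E$. So $M$ is the restriction of $\boxtimes_e\mathcal M_{m_e}$ to $X$, and $M[1/f_\Gamma]\simeq\cT_\Gamma$.

By (D3), $S_\Gamma$ is a composition factor of $M$, hence it is regular. By Lemma~\ref{lem:cc}, $\cL_\Gamma$ has multiplicity one in both $\CC(M)$ and $\CC(S_\Gamma)$. For $\Gamma$ rigid, (D1) and (D2) give all the claims except the existence of the motive.

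Choose a simple subquotient $\mathbf M$ of the motivic local system $H^N(C_\Gamma)$, over an open set $U$, whose realisation has $V_\Gamma$ as a constituent. By the weight spectral sequence of a compactification, after shrinking $U$ it is a subquotient of the cohomology of a smooth projective family, up to a Tate twist. Its complexified realisation is thus semisimple \cite[4.2.6]{Del71}. Write it as $V_\Gamma\oplus V'$, with $V'$ unramified along $\Lambda_\Gamma$. We must show that $V'=0$.

Let $\iota:U\to U'$ be obtained by adding a dense open subset of $\Lambda_\Gamma$. We use the six operations and the constructible $\mathrm t$-structure \cite{IM,Ter,Tub}, and write $\iota_*$ for the underived direct image. Consider the motive
\[\mathbf J=\Ker\Big(H^0(U,\End\mathbf M)\to H^0\big(U',\operatorname{coker}(\iota_*\mathbf M^\vee\otimes\iota_*\mathbf M\to\iota_*\End\mathbf M)\big)\Big).\]
Its realisation consists of the flat endomorphisms $u$ with $(T-1)u=u(T-1)=0$. These are the flat endomorphisms of $V'$. The image of $\mathbf J\otimes\mathbf M\to\mathbf M$ therefore realises to $V'$. It vanishes because $\mathbf M$ is simple. We set $\cut(\Gamma)=\mathbf M$.
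\end{proof}

\subsection{Pure cuts in Feynman integrals}
\begin{lemma}\label{lem:localise}
Let $I$ be a convergent integral, with a numerator, of a graph $\Gamma'$ with $n$ legs and at most $n$ vertices. If two legs share a vertex, then $(WI)[1/f]=0$. Otherwise $(WI)[1/f]$ is zero or $\cB_{\Gamma'}$, and it is non-zero if the numerator is $1$.
\end{lemma}
\begin{proof}
The module $WI$ is generated by the tempered distribution on $X(\R)$ which is the Fourier transform of $I$. A tempered distribution supported on $\{f=0\}$ is killed by a power of $f$. Hence $(WI)[1/f]$ is generated by the restriction of this distribution to $X^\circ(\R)$. If the legs $u$ and $v$ share a vertex, then $I$ depends on $k_u$ and $k_v$ only through their sum, and the restriction is zero. Otherwise the restriction is a section of $\cB_{\Gamma'}$, equal to $\Phi_{\Gamma'}$ when the numerator is $1$.
\end{proof}

The next proposition is part (2) of Theorem~\ref{thm:A}. It does not need rigidity.

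\begin{proposition}
Let $I=I(\Gamma,\underline\nu)$ be convergent, and let $F$ be a possibly empty forest whose contraction creates no self-loop. The pullback of $S_{\Gamma/F}$ along $P\to P_{\Gamma/F}$ is a composition factor of $WI$.
\end{proposition}
\begin{proof}
For $e\in F$, let $\mathcal G_e$ be the module of distributions generated by $g_e$. Its Fourier transform is $\cO[1/(q^2+m_e^2)]$. So it contains $\delta(x_e)$, and its only simple quotient is $\mathcal M_{m_e}$. Consequently, its dual has no $t_e$-torsion.

Work on the open set $\Omega=\{f_{\Gamma\setminus F}\neq0\}$, where $\Gamma\setminus F$ is obtained by deleting the edges of $F$. The $x_e$ for $e\in F$ are part of a system of linear coordinates on $X$. Form the module $\mathcal N=(\boxtimes_{e\in F}\mathcal G_e)\otimes\cB_{\Gamma\setminus F}$ on $\Omega$. Its dual has no $f_F$-torsion, so $\mathcal N$ has no non-zero $f_F$-torsion quotient. Moreover $\mathcal N[1/f_F]=\cB_\Gamma$ is irreducible. Hence $\mathcal N$ is generated by the section $(\boxtimes g_e)\otimes\Phi_{\Gamma\setminus F}$.

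Now map $\mathcal N$ to distributions on $\Omega(\R)$. We find that the module generated by $\Phi_\Gamma$ on $\Omega(\R)$ contains $\prod_{e\in F}\delta(x_e)\cdot\Phi_{\Gamma\setminus F}$. This distribution generates the direct image of $\cB_{\Gamma/F}$ from the subspace $\{x_e=0,\ e\in F\}$. Taking minimal extensions, the direct image of $S_{\Gamma/F}$ is a composition factor of $WI$. On $P$, this direct image is the stated pullback.
\end{proof}

\section{Thresholds}\label{sec:thresholds}
\subsection{The cut distribution}
Let $\Delta$ be the Laplacian on $\R^d$. For a large integer $j$, consider the compactly supported distribution on $P(\R)$
\[\rho_\Gamma=\partial_*\Big(\bigotimes_e\Delta^j\sigma_{m_e}\Big).\]
Its transform is $f_\Gamma^j\prod_e\varphi_{m_e}(x_e)$. By (D3), we have $W\rho_\Gamma\simeq S_\Gamma$. We regard $V_\Gamma$ as the space of functions killed by the annihilator of $\rho_\Gamma$.

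Off the singular locus of $S_\Gamma$, the distribution $\rho_\Gamma$ is real analytic. It vanishes identically there if and only if it is killed by a non-zero polynomial in $k$, that is, if and only if $V_\Gamma=0$. The branches of any non-zero germ of $\rho_\Gamma$ span $V_\Gamma$, by irreducibility.

\subsection{Expansion at a threshold}
Let $F$ be a connected induced proper subgraph with $V_F\neq0$. We allow $F$ to be a single vertex, with $P_F=0$, $\rho_F=1$ and $V_F=\C$. We use the same $j$ for $F$ and $\Gamma$. Assume that $\bar\Gamma=\Gamma/F$ is rigid, and let $\bar E$ be its number of edges.

Split the exact sequence $0\to P_F\to P\to P_{\bar\Gamma}\to0$ over $\R$, and write $k=(k',\bar k)$. For momenta $q$ carried by the edges of $\bar\Gamma$, write $\partial q=(\lambda(q),\bar\partial q)$. The \emph{threshold} of $F$ is the hypersurface
\[\Lambda'=P_F\times\Lambda_{\bar\Gamma}\subset P.\]
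Fix a general real drawing $\bar x$ of $\bar\Gamma$, and set
\[q^\circ_e=m_e\bar x_e/|\bar x_e|,\qquad \bar k^\circ=\bar\partial q^\circ,\qquad A=P_F\times\{\bar k^\circ\}.\]
Such points $\bar k^\circ$ are Zariski dense in $\Lambda_{\bar\Gamma}$. We may thus assume that $\bar k^\circ$ is a smooth point, and that $A$ lies in no component of the singular locus of $S_\Gamma$ other than $\Lambda'$.

We view $\rho_F$ and $V_F$ on $A$ through the translation $k'\mapsto k'-\lambda(q^\circ)$. Let $A^\circ\subset A$ be the complement of the other components just mentioned and of the singular locus of $S_F$. Choose a real point $k^\circ\in A^\circ$ at which $\rho_F\neq0$. Let $\chi^\kappa$ be the homogeneous distribution $\tau_+^\kappa/\boldsymbol\Gamma(\kappa+1)$, where $\boldsymbol\Gamma$ is Euler's function. Thus $(\chi^\kappa)'=\chi^{\kappa-1}$ and $\chi^{-1}=\delta$.

\begin{lemma}\label{lem:expansion}
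Near $k^\circ$ there is a finite expansion
\[\rho_\Gamma=\sum_{i\geq0}c_i(k)\,\chi^{\kappa+i}(\tau),\]
where $\tau(\bar k)$ is a local equation of $\Lambda_{\bar\Gamma}$, the $c_i$ are analytic, and $c_0|_A$ is a non-zero constant times $\rho_F$. The exponent $\kappa$ is negative. It is an integer if $\bar E$ is odd, and lies in $\frac12+\mathbb Z$ if $\bar E$ is even.
\end{lemma}
\begin{proof}
We first replace $\Delta^j\sigma_{m_e}$ by $\delta(q_e^2-z_e)$ on the edges of $\bar\Gamma$, where $z_e$ varies near $m_e^2$. Let $u(k,z)$ be the resulting distribution. It is an integral of $\rho_F(k'-\lambda(q))\,\delta(\bar k-\bar\partial q)$ against a positive analytic density on the compact manifold $Y=(S^{d-1})^{\bar E}$, with $q_e=\sqrt{z_e}\,\omega_e$ for $\omega\in Y$.

The function $\bar x\cdot\bar\partial q=\sum\sqrt{z_e}\,\bar x_e\cdot\omega_e$ has a unique maximum, at $\omega^\circ_e=\bar x_e/|\bar x_e|$, and this maximum is non-degenerate. So only a small neighbourhood of $\omega^\circ$ contributes to $u$ near $k^\circ$, and the factor $\rho_F$ is analytic there. The annihilator of the image of the differential of $\bar\partial q$ at $\omega^\circ$ consists of the $y$ with $y_e\in\R\bar x_e$ for all $e$. By rigidity it is the line $\R\bar x$.

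Take linear coordinates $\bar k=(\bar k_1,\bar k_2)$ with $\bar k_2=\bar x\cdot\bar k$. Then $\bar k_1$ is a submersion on $Y$ at $\omega^\circ$. By the Morse lemma with parameters, there are analytic coordinates $(\bar k_1,y)$ on $Y$ in which $\bar k_2=H(\bar k_1,z)-|y|^2$. Here $y\in\R^s$, with $s=(d-1)\bar E-\dim P_{\bar\Gamma}+1$. Put $\tau=H-\bar k_2$. Integration over the sphere $|y|^2=\tau$ gives
\[u=c(k,z)\,\chi^{s/2-1}(\tau),\]
with $c$ analytic; this includes the case $s=0$. On $A$, for $z_e=m_e^2$, the function $c$ is a positive constant times $\rho_F$. The hypersurface $\tau=0$ consists of the critical values of $\bar\partial q$ near $\omega^\circ$, so for $z_e=m_e^2$ it is a piece of $\Lambda_{\bar\Gamma}$. The maximum value of $\bar k_2$ is $\sum\sqrt{z_e}\,|\bar x_e|$, so $\partial\tau/\partial z_e=|\bar x_e|/2m_e>0$ at $\bar k^\circ$.

Finally, $\Delta\,\delta(q^2-z)=(4z\partial_z^2+(8-2d)\partial_z)\,\delta(q^2-z)$. Hence $\rho_\Gamma$ is obtained from $u$ by applying, in each variable $z_e$, an operator of order $2j$ with non-zero leading coefficient. This gives the expansion, with $\kappa=s/2-1-2j\bar E$. It is negative for large $j$. Since $d$ is even, $s\equiv\bar E+1$ modulo $2$.
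\end{proof}

\begin{corollary}\label{cor:nonzero}
We have $V_\Gamma\neq0$ if $\bar E$ is even. The same holds if $\Gamma$ is rigid and $F$ has at least two vertices.
\end{corollary}
\begin{proof}
In the first case, $\rho_\Gamma$ is non-zero on an open set. In the second case, suppose that $V_\Gamma=0$. The support of the simple module $S_\Gamma$ is then the hypersurface $\Lambda_\Gamma$, so $\rho_\Gamma$ is supported on $\Lambda_\Gamma$. But its support contains a Zariski dense subset of $\Lambda'$. We have $\Lambda'\neq\Lambda_\Gamma$, because covectors conormal to $\Lambda'$ are constant on the vertices of $F$, whereas $\cL_\Gamma$ dominates $X$.
\end{proof}

\subsection{Monodromy at a threshold}
Assume that $V_\Gamma\neq0$, and let $T$ be its monodromy around $\Lambda'$ near $k^\circ$. Pushing loops slightly off $\Lambda'$ gives a homomorphism $\pi_1(A^\circ)\to G_\Gamma$ whose image commutes with $T$. The group $\pi_1(A^\circ)$ also acts on $V_F$, through the whole monodromy group of $V_F$.

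\begin{proposition}\label{prop:threshold}
As a representation of $\pi_1(A^\circ)$, the pure cut $V_F$ is a constituent of $\Ker(T+1)$ if $\bar E$ is even, and of $\Ker(T-1)^2/\Ker(T-1)$ if $\bar E$ is odd.
\end{proposition}
\begin{proof}
Let $\cO$ be the ring of holomorphic germs at $k^\circ$. Let $\Psi\subset V_\Gamma$ be the space of solutions of the form
\[\tau^\kappa c\quad(\bar E\text{ even}),\qquad\tau^\kappa c+c'\log\tau\quad(\bar E\text{ odd}),\]
with $c,c'\in\cO$. The coefficients of the local expansion of a solution continue analytically along $A^\circ$. So $\Psi$ is stable under $\pi_1(A^\circ)$, and the map $\beta$ sending such a solution to $c|_A$ commutes with analytic continuation.

We claim that $\rho_F\in\beta(\Psi)$. If $\bar E$ is even, restrict the expansion of Lemma~\ref{lem:expansion} to $\tau>0$. If $\bar E$ is odd, let $\mathcal P=\cO[1/\tau]+\cO\log\tau$. Taking the jump across the real half-line identifies $\mathcal P/\cO$, as a $\mathcal D$-module, with the module of distributions generated by $\chi^0(\tau)$. It sends $\tau^\kappa$ to a non-zero multiple of $\chi^\kappa$. The expansion thus defines a morphism $S_\Gamma\to\mathcal P/\cO$. By (D2), it lifts to a morphism $S_\Gamma\to\mathcal P$. The image of $\rho_\Gamma$ lies in $\Psi$, and $\beta$ sends it to a non-zero multiple of $\rho_F$. This proves the claim.

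Hence $\beta(\Psi)$ contains the span $V_F$ of the branches of $\rho_F$. If $\bar E$ is even, then $T=-1$ on $\Psi$. If $\bar E$ is odd, then $(T-1)^2=0$ on $\Psi$. In that case a $T$-invariant element of $\Psi$ is holomorphic by (D2), so $\beta$ kills it, because $\kappa<0$.
\end{proof}

\section{Galois groups of pure cuts}\label{sec:groups}
\subsection{Classical groups}
We use the following result of Deligne \cite[4.4.2]{Del80}.

\begin{lemma}\label{lem:deligne}
Let $V$ be a complex vector space of finite dimension with a non-degenerate alternating (resp.\ symmetric) form. Let $H$ be an algebraic group of isometries, and let $R$ be an orbit of $H$ that spans $V$. Assume that $H$ is the smallest algebraic group containing the transvections $v\mapsto v+(v,\delta)\delta$ (resp.\ the reflections in the non-isotropic vectors $\delta$), for $\delta\in R$. Then $H=\Sp(V)$ (resp.\ $H$ is finite or $H=\Orth(V)$).
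\end{lemma}

For $\Gamma$ rigid, let $H_\Gamma\subset G_\Gamma$ be the smallest closed normal subgroup containing the monodromy around $\Lambda_\Gamma$.

\begin{proposition}\label{prop:group}
Parts (3) and (4) of Theorem~\ref{thm:A} hold, together with its last assertion. Moreover $H_\Gamma^\circ=G_\Gamma^\circ$.
\end{proposition}
\begin{proof}
Apply section~\ref{sec:thresholds} with $F$ a single vertex, so that $\Lambda'=\Lambda_\Gamma$. If $E$ is even, then $V_\Gamma\neq0$ by Corollary~\ref{cor:nonzero}. Assume from now on that $V=V_\Gamma$ is non-zero. It is irreducible and self-dual, so it carries an invariant form, which is symmetric or alternating. By Propositions~\ref{prop:cut} and~\ref{prop:threshold}, $T$ is a reflection if $E$ is even and a transvection if $E$ is odd. Symplectic groups contain no reflection, and orthogonal groups contain no transvection. So the form is symmetric for $E$ even and alternating for $E$ odd.

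Let $\delta$ be a vector defining $T$, and let $R$ be its orbit under the monodromy group. It spans $V$. Join two elements of $R$ if they are not orthogonal. The spans of the connected components $R_i$ give an orthogonal decomposition $V=V_1\oplus\cdots\oplus V_b$, permuted transitively by monodromy. We have $H_\Gamma=\prod H_i$, where $H_i$ is generated by the transformations attached to $R_i$. It acts irreducibly on $V_i$ and trivially on the other summands.

We check that $R_i$ lies in one orbit of $H_i$. Take $\delta_1,\delta_2\in R_i$ not orthogonal and not proportional. In the alternating case, the two transvections generate the algebraic group $\SL_2$ of the plane $\langle\delta_1,\delta_2\rangle$, which is transitive on non-zero vectors.

In the symmetric case, Proposition~\ref{prop:cut} shows that $V$ is defined over $\Q$ and has an invariant lattice. We may take the form and $\delta$ rational. Then $l=2(\delta_1,\delta_2)/(\delta,\delta)$ is rational. The product of the two reflections has trace $\dim V-4+l^2$, so $l$ is an integer. If $l=\pm1$, the reflections generate the symmetric group on three letters, and are conjugate in it. If $|l|\geq2$, their product generates a connected one-dimensional algebraic group, which they invert and in which every element is a square. So they are again conjugate.

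By Lemma~\ref{lem:deligne}, the $H_i$ are all symplectic, all orthogonal, or all finite. The group $G_\Gamma^\circ$ preserves each $V_i$ and the form. In the first two cases it therefore equals $H_\Gamma^\circ$. In the last case it centralises $H_\Gamma$, so it acts on each $V_i$ by scalars preserving the form, and it is trivial. Finally, the case of $\Orth_2$ is excluded, because $G_\Gamma^\circ$ is semisimple \cite[4.2.9]{Del71}.
\end{proof}

\begin{corollary}\label{cor:product}
For distinct rigid graphs on $\{1,\ldots,n\}$ with all masses equal, the identity component of the Galois group of $\bigoplus V_\Gamma$ is $\prod G_\Gamma^\circ$.
\end{corollary}
\begin{proof}
Choose $\Gamma$ maximal for inclusion among them. By Lemma~\ref{lem:cc}, the other pure cuts are unramified along $\Lambda_\Gamma$. So the joint group contains $H_\Gamma^\circ=G_\Gamma^\circ$, acting trivially on the other summands. Conclude by induction.
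\end{proof}

\subsection{Growth along subgraphs}
\begin{proof}[Proof of Theorem~\ref{thm:B}]
We may assume that $V_F\neq0$. Then $V_\Gamma\neq0$ by Corollary~\ref{cor:nonzero}. Let $B$ be the identity component of the Zariski closure of $\pi_1(A^\circ)$ in $G_\Gamma\times G_F$. It maps into $G_\Gamma^\circ$ and onto $G_F^\circ$. Write $V_\Gamma$ as a direct sum of irreducible $G_\Gamma^\circ$-modules, each of dimension $r(\Gamma)$. Let $Z$ be an irreducible $B$-constituent of $V_F$. It has dimension $r(F)$. By Proposition~\ref{prop:threshold} it occurs in one of the summands, so $r(\Gamma)\geq r(F)$.

Suppose that $\bar E$ is odd, and let $\mathsf n$ be the logarithm of the unipotent part of $T$. It belongs to the Lie algebra of $G_\Gamma$, so it preserves each summand, and it commutes with $B$. By Proposition~\ref{prop:threshold}, $Z$ occurs in $\Ker\mathsf n^2/\Ker\mathsf n$ for one of the summands. The map $\mathsf n$ embeds this quotient in $\Ker\mathsf n$. Hence $Z$ occurs twice in that summand, and $r(\Gamma)\geq2r(F)$.
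\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
Rigidity will always follow from Lemma~\ref{lem:ears}.

(1) Ladders are built from an edge by attaching paths of length three. The square has an even number of edges, so $r\geq1$. The quotient of the $L$-loop ladder by the $(L-1)$-loop ladder is a triangle. So the bound doubles at each step.

(2) Deleting the two vertices of a rung of the prism leaves an induced ladder with $L-3$ loops. The quotient has five edges and contains a spanning triangle. Hence $r\geq2\cdot2^{L-4}$.

(3) Let $v,w$ be the two vertices. The graphs $\Gamma-v-w$, $\Gamma-v$ and $\Gamma$ are rigid, and the two successive quotients are triple edges. One of the first two graphs has an even number of edges, hence a non-zero pure cut. At least one doubling follows.

(4) Almost all simple graphs contain an induced two-loop ladder $F$, and have at least nine common neighbours for each pair of vertices. Fix an edge of $F$. Every other vertex of $\Gamma$ is the middle vertex of a path of length four joining its two ends. The same holds in $\Gamma/F$, for an edge at the contracted vertex. Starting from that edge, we can therefore reach each new vertex by attaching a path of length at most four. So $\Gamma$ and $\Gamma/F$ are rigid, and $r(\Gamma)\geq r(F)\geq2$.
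\end{proof}

\section{Galois theory of Feynman integrals}\label{sec:integrals}
\subsection{A Feynman integral is not a pure cut}
The next lemma lets us treat the case where $G_\Gamma$ is finite. Let $I=I(\Gamma,\underline\nu)$ be convergent, and let $M$ be the module of distributions generated by $f_\Gamma^j\Phi_\Gamma$. It is a submodule of $WI$. These modules decrease with $j$, and $WI$ has finite length. We take $j$ so large that they have stabilised. Then $M$ has no non-zero $f_\Gamma$-torsion quotient. By (D3), restriction to $\{f_\Gamma\neq0\}$ gives a surjection $M\to S_\Gamma$, whose kernel is $f_\Gamma$-torsion.

\begin{lemma}\label{lem:nonsimple}
The map $M\to S_\Gamma$ is not injective.
\end{lemma}
\begin{proof}
Suppose that it has an inverse $\psi$. Choose vertices $u,v$ joined by $a\geq1$ edges. Work near a real point where $y=x_u-x_v$ vanishes and the other vertices are at distinct positions. Set $t=y^2$, and let $\cO$ be the ring of analytic germs at this point. The map $\psi$ extends to a morphism of $\mathcal D$-modules from $\cO\otimes S_\Gamma$ to germs of distributions.

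The connection $\cO\otimes\cB_\Gamma$ is of the form $\cO[1/t]\otimes\mathcal E$, where $\mathcal E$ is a vector space on which $\nabla=\mathsf n\,dt/t$ with $\mathsf n^{a+1}=0$. As functions on $\{t\neq0\}$, the elements of $\mathcal E$ are polynomials in $\log t$ of degree at most $a$. Each $g_e$ has a non-zero logarithmic term, so $\Phi_\Gamma$ has a non-zero term in $\log^at$. Hence some $w\in\mathcal E$ has degree exactly $a$. For large $i$, the section $t^iw$ lies in $\cO\otimes S_\Gamma$. Increasing $i$ kills any term supported on $y=0$, so we may assume that $\psi(t^iw)$ is the continuous function $t^iw$.

Consider $\Theta=(y\cdot\partial_y+d)^{a-1}\Delta_y^{\,i+d/2}$. From $\Delta_yt^s=4s(s+d/2-1)t^{s-1}$ we get
\[\Theta\,t^{i+s}=c(s)\,s^{a+1}\,t^{s-d/2},\]
where $c$ is a polynomial with $c(0)\neq0$. Replacing $s$ by $\mathsf n$ shows that $\Theta(t^iw)=0$ in $\cO\otimes S_\Gamma$. On the other hand, the distribution $t^{s-d/2}$ has a simple pole at $s=0$, whose residue is a non-zero multiple of $\delta(y)$. So, as distributions, $\Theta(t^i\log^lt)$ vanishes for $l<a$, and is a non-zero multiple of $\delta(y)$ for $l=a$. Thus $\Theta\psi(t^iw)\neq0$, a contradiction.
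\end{proof}

\subsection{Algebraic independence}
Let $\Gamma$ be rigid. In the fundamental group of any Zariski open subset of $P\setminus\Lambda_\Gamma$, let $\pi_\Gamma$ be the normal subgroup generated by a small loop around $\Lambda_\Gamma$.

\begin{proposition}\label{prop:infinite}
Under the hypotheses of Theorem~\ref{thm:C}, the image of $\pi_\Gamma$ in the group of automorphisms of $V(I)$ is infinite.
\end{proposition}
\begin{proof}
Suppose that it is finite.

\emph{Case $V_\Gamma\neq0$.} The group $\pi_\Gamma$ acts semisimply on the quotient $V(M)$ of $V(I)$. By Lemma~\ref{lem:cc}, it acts trivially on every constituent of $V(M)$ except $V_\Gamma$, which occurs once. The $\pi_\Gamma$-invariants form a sub-local system of $V(M)$. It corresponds to a quotient of $M$ over an open set $U\subset P$. The image of $M$ in the sections of this quotient over $U$ does not have $S_\Gamma$ as a composition factor. So this image is $f_\Gamma$-torsion, hence zero.

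Thus there are no invariants, and $V(M)=V_\Gamma$. The kernel of $M\to S_\Gamma$ is then a torsion $\C[k]$-module. But $M\subset WI$ is a module of analytic functions of $k$, so the kernel is zero. This contradicts Lemma~\ref{lem:nonsimple}.

\emph{Case $V_\Gamma=0$.} Here $E$ is odd, all $\nu_e=1$, and $N=dL-E$ is odd and positive. Take a general real drawing $x^\circ$, and set $k^\circ=dh(x^\circ)$. The line $\lambda k^\circ$ meets $\Lambda_\Gamma$ transversally at $\lambda=1$. We have $k^\circ\cdot x\leq h(x)$. By rigidity, equality holds only on the ray through $x^\circ$, and the Hessian of $h$ is non-degenerate transversally to this ray.

For $0\leq\theta<1$, the inequality $m|x|\leq\alpha m^2+x^2/4\alpha$ in \eqref{eq:g} shows that $e^{\theta h(x)}\Phi_\Gamma(x)$ is at most a constant times $\Phi_\Gamma((1-\theta)x)$, which is integrable. So \eqref{eq:laplace} converges at $\lambda k^\circ$ for $0\leq\lambda<1$. Moreover, the complement of a conic neighbourhood of the ray contributes a bounded amount to each derivative as $\lambda\to1$.

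Near the ray, we use that $g_e(x)$ is asymptotic to a positive constant times $e^{-m_e|x|}|x|^{-(d-1)/2}$. Laplace's method in the transverse directions shows that the $i$-th derivative of $I(\lambda k^\circ)$ is, up to a bounded term, comparable to
\[\int_1^\infty e^{-(1-\lambda)s}\,s^{\,i+(\dim P-1)/2-E(d-1)/2}\,ds=\int_1^\infty e^{-(1-\lambda)s}\,s^{\,i-(N+1)/2}\,ds.\]
For $i=(N+1)/2\geq1$, it is therefore comparable to $(1-\lambda)^{-1}$. But finite local monodromy and regularity make $I(\lambda k^\circ)$ a Puiseux series in $1-\lambda$. No derivative of a Puiseux series has leading term of order $(1-\lambda)^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Lemmas~\ref{lem:localise} and~\ref{lem:cc}, the integrals generating $K_\Gamma$ are unramified along $\Lambda_\Gamma$ on all branches. So $\pi_\Gamma$ acts trivially on any finitely generated part of $K_\Gamma$. If $I$ were algebraic over $K_\Gamma$, its $\pi_\Gamma$-orbit would be finite. Since $\pi_\Gamma$ is normal, the same would hold for every branch of $I$. This contradicts Proposition~\ref{prop:infinite}.

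For the second statement, order the graphs by their number of edges. The integral of each graph $\Gamma$ is transcendental over $K_\Gamma$, which contains the integrals of all the preceding graphs and those with fewer vertices.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:order}]
Let $\mathfrak s$ be a simple factor of the Lie algebra of $G_\Gamma$. Put $s=r(\Gamma)$ if $r(\Gamma)\geq7$, and $s=2$ otherwise. Then $\mathfrak s$ has no non-trivial representation of dimension less than $s$.

Let $G$ be the Galois group of $V(I)$. Its Galois group $G_0$ over $K_\Gamma$ is normal in $G$ and contains the image of $\pi_\Gamma$. Let $\mathfrak g$ be the subalgebra of the Lie algebra of $G_0$ generated by all subalgebras isomorphic to $\mathfrak s$. It is normalised by $G$. By Proposition~\ref{prop:group} and Levi's theorem, it acts non-trivially on the constituent $V_\Gamma$.

Consider a tower over $K_\Gamma$ as in the definition of order less than $s$. At each step, the Galois group of $V(I)$ is replaced by a normal subgroup, and the quotient is a quotient of the Galois group of that step. By Levi's theorem again, $\mathfrak s$ does not embed in the Lie algebra of such a quotient. So $\mathfrak g$ remains in the Lie algebra at each step. If $I$ lies in the tower, then $\mathfrak g$ kills $I$. Being normalised by $G$, it kills all the branches of $I$, hence $V(I)$. This is a contradiction.
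\end{proof}

\subsection{The sum over graphs}
\begin{proof}[Proof of Theorem~\ref{thm:D}]
A $\phi^4$ graph with $L$ loops and $n=2L-2$ legs has $n$ vertices. Either two legs share a vertex, or there is one leg at each vertex. In the latter case, one-particle irreducibility means that the internal edges form a connected trivalent graph without bridges, and hence without self-loops. Graphs of the first kind are supported on $\{f=0\}$ in position space. So are the counterterms, since they are local. The Fourier transform of $\mathcal A_L$ is therefore a tempered distribution whose restriction to $X^\circ(\R)$ is
\[\Phi=\sum_\Gamma c_\Gamma\Phi_\Gamma,\qquad c_\Gamma\neq0.\]
Here $\Gamma$ runs over the connected bridgeless trivalent graphs on $\{1,\ldots,n\}$, which include all the rigid trivalent ones, and all $\nu_e=1$.

Let $Q=f(\partial_k)^j$ with $j$ large. Then $Q\mathcal A_L$ is the transform of the continuous function $f^j\Phi$, so it does not depend on the scheme. The function $t^ig_e$ is the transform of a linear combination of powers $(q^2+m^2)^{-\nu}$ with $\nu>i$. Hence $Q\mathcal A_L$ is a linear combination of derivatives of convergent Feynman integrals, and generates a regular holonomic module $M$.

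By Lemma~\ref{lem:cc}, the irreducible connections $\cB_\Gamma$ are pairwise non-isomorphic. Since every $c_\Gamma$ is non-zero, we get
\[M[1/f]\simeq\bigoplus_\Gamma\cB_\Gamma.\]
By (D3), each non-zero $V_\Gamma$ is a constituent of $V(M)$. Corollary~\ref{cor:product} gives the surjection onto $\prod G_\Gamma^\circ$.

For $L\geq6$ the prism has $2n$ automorphisms, so there are $(n-1)!/2$ prisms on $\{1,\ldots,n\}$. Each has $r\geq2^{L-3}\geq8$ by Corollary~\ref{cor:examples}. Finally, a differential field containing $\mathcal A_L$ contains $Q\mathcal A_L$. The proof of Corollary~\ref{cor:order} applies to $Q\mathcal A_L$ over $\C(P)$, with $\Gamma$ a prism, and gives the last assertion.
\end{proof}

\end{document}
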